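# SHARP ADAPTIVE DRIFT ESTIMATION FOR RECURRENT DIFFUSIONS: ANY DIMENSION, ANY SMOOTHNESS, GENERAL WEIGHTS

Claude

*Autonomous unpublished manuscript*

The drift of a continuously observed diffusion in $\mathbb R^d$ is estimated under weighted quadratic loss. One data-driven procedure is shown to attain the exact minimax constant for every dimension, every Sobolev smoothness $\beta>0$ and every radius. Reversibility, a spectral gap and bounds on transition densities are not assumed. On the whole space, the result holds simultaneously for all powers $p>1$ of the invariant density taken as weights. This range is optimal, since the classical rate fails for $0<p\le1$. For $p=1$, the additional logarithmic factor and the exact constant are found around the Ornstein–Uhlenbeck drift. For compactly supported weights, positive recurrence alone suffices, and the null recurrent case is covered when time is measured by an occupation clock.

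## 1. Introduction.

1.1. *The problem.* A path of the $\mathbb R^d$-valued diffusion

$$dX_t=S(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=\xi,\tag{1}$$

is observed continuously, $\xi$ being independent of the Brownian motion $W$. The unknown drift $S$ is Borel and locally bounded. Throughout, $\sigma$ is bounded and Lipschitz, and $a=\sigma\sigma^\top$ is uniformly positive definite. If $X$ is recurrent, it has an invariant measure $\mu_S$, unique up to a factor, with a positive continuous density $f_S$. The risk of an estimator $S_T$ is

$$R_T(S_T,S)=\mathbf E_S\|S_T-S\|_w^2,\qquad \|g\|_w^2=\int|g(x)|^2w(x)\,dx,\tag{2}$$

where the weight $w$ may depend on $S$.

Our starting point is the theorem of Dalalyan [4]. For $d=1$, $\sigma=1$, $w=f_S^2$ and a stationary process, it gives an estimator that attains Pinsker's constant over Sobolev balls of unknown integer order. The balls are intersected with a shrinking neighborhood of a center $S_0$. This center must be smoother than the rest of the ball and must satisfy a condition on its transition densities.

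We remove all these restrictions, using a different estimator. It has the following properties.

– It is sharp for all $d\ge1$ and all real $\beta>0$, on classes that do not shrink and whose center has no additional smoothness.

– It uses no knowledge of $\sigma$, of the class or of the weight. It is sharp for all the weights $f_S^p$, $p>1$, at once.

– On bounded regions, the loss and the smoothness constraint may carry unrelated weights, and no rate of mixing is required.

The corresponding lower bounds are proved as well.

1.2. *Adaptive estimation.* Exact constants over ellipsoids go back to Pinsker [18], and their adaptive attainment to Efromovich and Pinsker [9]; heteroscedastic regression is treated in [10]. We adapt by validation on a reserved part of the sample. This is a classical device (see [21]), which Rigollet and Tsybakov [19] combined with aggregation to reach Pinsker's constant in density estimation. Here validation is performed separately on many small cubes. This is what makes one estimator efficient for many weights.

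1.3. *Estimation for diffusions.* The scalar constant for known smoothness is due to Dalalyan and Kutoyants [5]. Besides [4], two works are close to ours. Galtchouk and Pergamenshchikov [12] prove sharp adaptivity for the unweighted loss on an interval, without shrinking neighborhoods. They consider $d=1$, integer smoothness, a known center, and Lipschitz drifts whose derivative is uniformly negative at infinity. Strauch [20] obtains a Pinsker-type constant and a sharp adaptive procedure for multivariate ergodic diffusions, with the weight $f_S^2$ and by means of functional inequalities for the semigroup.

Rates of convergence are known in other settings: see [1] for nonreversible diffusions in the uniform norm, [3] for noncompact supports, and [16, 17] for recurrent scalar diffusions. Gaussian approximations of the experiment are established in [6, 7] under smoothness restrictions. We do not use them, and our results include the range $\beta\le d/2$.

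Section 2 defines the estimator and Section 3 states the theorems. Section 4 discusses their scope, and Section 5 contains the proofs.

## 2. Construction of the adaptive estimator.

Let $B_r$ be the open ball of radius $r$ centered at the origin. The path is observed up to a time $\tau_T$, $T\ge3$, given by one of two clocks. The *ordinary clock* is $\tau_t=t$. The *occupation clock* is

$$\tau_t=\inf\{s:L_s\ge t\},\qquad L_s=\int_0^s\mathbb 1_{B_1}(X_u)\,du .$$

Put $T'=T-T/\log T$ and $\ell=e^{-\sqrt{\log T}}$. Both stages of the construction use the least squares contrast

$$\Phi_{s,t}(A,\psi)=\int_s^t\mathbb 1_A(X_u)\{|\psi(X_u)|^2\,du-2\psi(X_u)\cdot dX_u\}.$$

2.1. *The nonadaptive estimators.* Partition $\mathbb R^d$ into the cells $\eta(z+[0,1)^d)$, $z\in\mathbb Z^d$. On each cell $I$, let $\bar S_{m,\eta}$ minimize $\Phi_{0,\tau_{T'}}(I,\cdot)$ over the $\mathbb R^d$-valued polynomials of degree at most $m$. Set it to zero on $I$ if there is no unique minimizer. For a kernel $K$, write $K_h=h^{-d}K(\cdot/h)$ and define

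$$S_{K,m,h,\eta}(x)=\text{the projection of }(K_h*\bar S_{m,\eta})(x)\text{ onto }\bar B_{1/\ell}.\tag{3}$$

The least squares step corrects for the uneven occupation of space, so no estimate of $f_S$ is needed. The convolution then acts as Pinsker's filter.

2.2. *The minimax sharp adaptive estimator.* Fix an enumeration $K^{(1)},K^{(2)},\dots$ of the *rational step functions*, that is, the finite rational combinations of indicators of bounded boxes with rational vertices. The *candidates* are the at most $T^4$ estimators (3) with $K=K^{(i)}$ and

$$i,\ m+1,\ 1/h,\ 1/\eta\in\{1,\dots,\lfloor T\rfloor\}.$$

Let $\mathcal Q$ be the partition of $\mathbb R^d$ into the cubes $\ell(z+[0,1)^d)$. On each $Q\in\mathcal Q$, the estimator $\tilde S_T$ equals the candidate that minimizes $\Phi_{\tau_{T'},\tau_T}(Q,\cdot)$. Ties are broken in a fixed order.

## 3. Assumptions and main results.

Fix $\beta,R>0$ and write $\beta=k+\alpha$, with $k$ an integer and $0\le\alpha<1$. Let $D^kg$ be the tensor of all $k$th derivatives of $g$, with the Euclidean norm. For $g\in H^\beta_{\rm loc}$ and a weight $v\ge0$, put $[g]_v^2=\int|D^kg|^2v$ if $\alpha=0$, and otherwise

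$$[g]_v^2=c_{d,\alpha}\iint\frac{|D^kg(x)-D^kg(y)|^2}{|x-y|^{d+2\alpha}}\min\{v(x),v(y)\}\,dx\,dy .$$

The constant is chosen so that $[g]_1^2=(2\pi)^{-d}\int|\lambda|^{2\beta}|\hat g(\lambda)|^2d\lambda$ on $H^\beta(\mathbb R^d)$. A set used as a subscript stands for its indicator. The definition gives

$$\sum_i[g]_{v_i}^2\le[g]^2_{\sum_iv_i},\tag{4}$$

and the same for integrals of weights. With $\omega_d$ the volume of $B_1$, set

$$\gamma=\frac{2\beta}{2\beta+d},\qquad\kappa=\frac{d\beta\,\omega_d}{(2\pi)^d(\beta+d)(2\beta+d)},\qquad\rho_T(J)=\frac{2\beta+d}{d}R^{1-\gamma}\Big(\frac{\kappa J}{T}\Big)^{\gamma}.$$

We call an estimator $\hat S_T$ *sharp on $\Sigma$ with functional $J$* if

$$\lim_{T\to\infty}\sup_{S\in\Sigma}\frac{R_T(\hat S_T,S)}{\rho_T(J(S))}=\lim_{T\to\infty}\inf_{S_T}\sup_{S\in\Sigma}\frac{R_T(S_T,S)}{\rho_T(J(S))}=1 .$$

The infimum runs over all estimators based on the same observations, including those that know $\Sigma$ and $\sigma$.

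We begin with losses on the whole space. Let $\mathcal S(M)$ be the set of drifts satisfying

$$|S(x)|\le M(1+|x|)^M\ \text{ for all }x,\qquad S(x)\cdot x\le-|x|^{1/M}/M\ \text{ for }|x|\ge M .$$

These diffusions are ergodic, though not necessarily geometrically ergodic. We take $\mu_S$ to be a probability and assume the following.

C1. $S_0\in\mathcal S(M_0)$ for some $1\le M_0<M$.

C2. $S_0\in H^\beta_{\rm loc}$, and $[S_0]_{v_0}<\infty$ for some weight $v_0(x)=(1+|x|)^{-n}$.

C3. Either $\xi$ has law $\mu_S$, or its law is fixed and $\mathbf E\exp(|\xi|^c)<\infty$ for some $c>0$.

For $p>0$ and a fixed $\delta\in(0,\infty]$, define

$$\Sigma_p=\{S\in\mathcal S(M)\cap H^\beta_{\rm loc}:\ \|S-S_0\|_\infty\le\delta,\ [S-S_0]^2_{f_S^p}\le R\}.$$

THEOREM 1. *Assume* C1–C3 *and use the ordinary clock. For every $p>1$ and $w=f_S^p$, the estimator $\tilde S_T$ is sharp on $\Sigma_p$ with functional*

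$$J(S)=\int\operatorname{tr}a(x)\,f_S^{p-1}(x)\,dx .$$

If $d=1$, $\sigma=1$, $p=2$ and $\beta=k$, then $J\equiv1$ and $T^\gamma\rho_T(1)$ is the constant $P(k,R)$ of [4]. The first two conditions of [4] imply our C1 and C2, and for large $M$ the class $\Sigma_2$ contains the small neighborhoods used there. The other two conditions of [4] are not needed, and $\delta=\infty$ is allowed.

The next theorem shows that the restriction $p>1$ cannot be relaxed. Put

$$J_{T,s}(S)=\int_{\{f_S\ge T^{-s}\}}\operatorname{tr}a(x)\,dx .$$

THEOREM 2. *Assume* C1–C3, *use the ordinary clock and let $w=f_S^p$.*

(a) *If $p=1$ and $0<s<\gamma<s'$, then*

$$\limsup_{T\to\infty}\sup_{S\in\Sigma_1}\frac{R_T(\tilde S_T,S)}{\rho_T(J_{T,s'}(S))}\le1\le\liminf_{T\to\infty}\inf_{S_T}\sup_{S\in\Sigma_1}\frac{R_T(S_T,S)}{\rho_T(J_{T,s}(S_0))}.$$

*Since $J_{T,s}(S_0)\to\infty$, the rate $T^{-\gamma}$ is not attainable.*

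(b) *If moreover $\sigma$ is the identity, $S_0(x)=-x$ and $\delta<\infty$, then the minimax risk and the maximal risk of $\tilde S_T$ on $\Sigma_1$ are both equivalent to*

$$\rho_T\big(d\,\omega_d(\gamma\log T)^{d/2}\big).$$

(c) *If $0<p<1$, the minimax risk on $\Sigma_p$ is at least $T^{-\gamma+c}$ for some $c>0$ and all large $T$.*

We now drop C1–C3. Let $w\ge0$ be bounded, compactly supported and Riemann integrable, with $\int w>0$. Let $u$ be continuous and positive. Let $\xi$ be a fixed point, $S_0\in H^\beta_{\rm loc}$ any recurrent drift, and $0<\delta<\infty$. Define

$$\Sigma=\{S\in H^\beta_{\rm loc}\text{ recurrent}:\ \|S-S_0\|_\infty\le\delta,\ [S-S_0]_u^2\le R\},$$

$$J(S)=\int\frac{\operatorname{tr}a}{f_S}\;w\,\Big(\frac wu\Big)^{d/(2\beta)}dx.\tag{5}$$

Write $\check S_t$ for the estimator $\tilde S_{\lfloor L_t\rfloor}$ built with the occupation clock, with $\check S_t=0$ if $L_t<3$. It depends only on the path up to time $t$.

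THEOREM 3. (a) *Normalize $\mu_S(B_1)=1$ and use the occupation clock. Then $\tilde S_T$ is sharp on $\Sigma$ with functional* (5).

(b) *With the same normalization, for all $\varepsilon,q>0$,*

$$\sup_{S\in\Sigma}\mathbf P_S\big(\exists t:\ L_t\ge N,\ \|\check S_t-S\|_w^2>(1+\varepsilon)\rho_{L_t}(J(S))\big)=O(N^{-q}).$$

(c) *Let $S_0$ be positive recurrent. Restrict $\Sigma$ to the drifts equal to $S_0$ outside a fixed ball containing the support of $w$, and normalize $\mu_S(\mathbb R^d)=1$. For observations on $[0,T]$, the estimator $\check S_T$ is sharp with functional* (5).

## 4. Remarks and extensions.

4.1. *The weight function.* The following heuristic, which is not used in the proofs, explains (5). Near $x$, the observations resemble white noise with covariance $a(x)/(Tf_S(x))$. The least favorable drift spends its smoothness budget where bias is most costly. To make all locations equally costly, the bandwidth should be proportional to $(u/w)^{1/(2\beta)}$, and integrating the variance then gives (5). The estimator knows neither $u$ nor $w$, but on each cube it competes with every bandwidth.

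4.2. *Limits of the results.* The two bounds of Theorem 2(a) give an exact equivalent only when the level sets of the invariant densities grow regularly, as in part (b). For a null recurrent process observed up to a deterministic time, Theorem 3(b) is an upper bound only; optimality is proved at the times $\tau_T$. Theorem 3 allows $w$ to be the indicator of a cube but, unlike [12], it requires smoothness across the boundary of that cube. Finally, the list of candidates was chosen to keep the proofs short, and no computational efficiency is claimed.

## 5. Proofs.

5.1. *An auxiliary result.* We treat two settings together. Setting (E) is that of Theorems 1 and 2; there we put $D=D_0=\mathbb R^d$. Setting (R) is that of Theorem 3(a); there we put $D_0=B_1$ and $D=B_r$. The radius $r\ge2$ is so large that $B_{r-1}$ contains $\xi$, the support of $w$ and, for part (c), the fixed ball. In both settings, $\mu_S(D_0)=1$ and the time spent in $D_0$ before $\tau_t$ equals $t$.

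The constants $c,C>0$ and all $o(1)$ terms are uniform in $S$ and in the cubes considered. The symbol $\Lambda$ denotes a power of $\log T$ whose exponent may increase from line to line. An event holds *overwhelmingly* if its complement has probability $O(T^{-q})$ for every $q$, with the same uniformity. Polynomially many such events may be intersected.

For $Q\in\mathcal Q$, let $f_Q$ and $a_Q$ be the values of $f_S$ and $a$ at its center, and let $2Q$ be the concentric cube of side $2\ell$. We call $Q$ *admissible* if $2Q\subset D\cap B_\Lambda$. There are $T^{o(1)}$ admissible cubes. All lemmas are proved in Section 5.5.

LEMMA 1. *In* (E), *we have $f_S(x)\le C\exp(-c|x|^{1/M})$ everywhere, $f_S\ge c$ on $B_1$, and $\sup_{t\le T}|X_t|\le\Lambda$ overwhelmingly. In* (R), *$c\le f_S\le C$ on $B_{2r}$. In both settings, $f_S(y)/f_S(x)\to1$ uniformly for $x\in D\cap B_\Lambda$ and $|x-y|\le C\ell$.*

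LEMMA 2. *Let $I\subset D$ be a cube of side $\eta\in[1/T,1]$, let $0\le g\le\mathbb 1_I$ be Borel, and let $\sqrt T\le t\le T$. Uniformly in these data and in the starting point in $D\cap B_\Lambda$, overwhelmingly*

$$\Big|\int_0^{\tau_t}g(X_s)\,ds-t\mu_S(g)\Big|\le\frac{Ct\mu_S(g)}{\log T}+\eta\Lambda .$$

PROPOSITION 1. *Fix a nonzero rational step function $K$, an integer $n_0\ge1$ and $b>0$. Let $1/h$ be an integer, $\eta=h/n_0$ and $Q$ admissible. Suppose that*

$$T^{-1}\le\eta\le h\le T^{-b},\qquad Tf_Q\eta^{d-1}\ge T^b.\tag{6}$$

*Then overwhelmingly*

$$\|\tilde S_T-S\|_Q\le(1+o(1))\Big\{\|K_h*S-S\|_Q^2+\frac{\|K\|_{L^2}^2|Q|\operatorname{tr}a_Q}{Tf_Qh^d}\Big\}^{1/2}+C\eta^\beta[S]_{2Q},$$

*where $C$ depends on $K$ but not on $n_0$.*

PROOF. Since $|Q|h^{-d}\ge T^{bd-o(1)}$, squared errors of size $T^{o(1)}/(Tf_Q)$ are absorbed by the variance term.

*First step: validation.* For a candidate $S_j$, let $\Delta_j=\mathbb 1_Q(S_j-S)$. As $|S|\le\Lambda\le1/\ell$ on $2Q$, we have $|\Delta_j|\le2/\ell$. Up to a term independent of $j$, the validation contrast is $V_j-2N_j$, where

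$$V_j=\int_{\tau_{T'}}^{\tau_T}|\Delta_j(X_t)|^2dt,\qquad N_j=\int_{\tau_{T'}}^{\tau_T}\Delta_j(X_t)\cdot\sigma(X_t)\,dW_t .$$

The bracket of $N_j$ is at most $CV_j$. The exponential supermartingale inequality therefore gives $|N_j|\le V_j/\log T+\Lambda$ overwhelmingly. By the strong Markov property at $\tau_{T'}$ and Lemmas 1 and 2, overwhelmingly

$$V_j=(1+o(1))\frac{Tf_Q}{\log T}\|\Delta_j\|_Q^2+O(\Lambda\ell^{-2}).$$

These relations hold for all candidates together. Hence

$$\|\tilde S_T-S\|_Q^2\le(1+o(1))\min_j\|S_j-S\|_Q^2+T^{o(1)}/(Tf_Q).$$

The projection in (3) can only decrease the error on $Q$. It remains to bound $\|K_h*\bar S-S\|_Q$ for $\bar S=\bar S_{k,\eta}$.

*Second step: least squares.* Let $Q^+$ be the union of the cells that meet $Q-h\operatorname{supp}K$. For large $T$, it lies in $2Q$. Let $\varphi=(\varphi_1,\dots,\varphi_n)^\top$ be a Lebesgue-orthonormal basis of the scalar piecewise polynomials of degree at most $k$ on $Q^+$, with each $\varphi_i$ supported in one cell. Then $\varphi_i^2\le C\eta^{-d}$ and $n\asymp|Q|\eta^{-d}$.

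Let $\Pi$ be the corresponding orthogonal projection, acting componentwise. We have $|\Pi S|\le\Lambda$. The Bramble–Hilbert inequality $\|S-\Pi S\|_I\le C\eta^\beta[S]_I$ holds on each cell, for integer and fractional $\beta$ [8]. By (4),

$$\|S-\Pi S\|_{Q^+}\le C\eta^\beta[S]_{2Q}.\tag{7}$$

Put $N=T'f_Q$ and define, with integrals taken along the path on $[0,\tau_{T'}]$,

$$G=\frac1N\int\varphi\varphi^\top dt,\qquad U=\frac1N\int\varphi\otimes(S-\Pi S)\,dt,\qquad Z=\frac1N\int\varphi\otimes\sigma\,dW .$$

The matrix $G$ is block diagonal, with blocks of bounded size. Within a block, Lemma 2 applied to multiples of $(\varphi_i\pm\varphi_j)^2$ gives $G_{ij}=\delta_{ij}+o(1)+O(\Lambda\eta^{1-d}/N)$. By (6), the operator norm $\|G-\mathrm{Id}\|$ is $o(1)$ overwhelmingly.

The normal equations show that $\bar S-\Pi S$ has coefficient vector $G^{-1}(U+Z)$, where $G^{-1}$ acts on the first factor. The Cauchy–Schwarz inequality and Lemma 2 give, overwhelmingly,

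$$|U|^2\le\frac{\|G\|}N\int\mathbb 1_{Q^+}|S-\Pi S|^2dt\le C\|S-\Pi S\|_{Q^+}^2+\Lambda/N.\tag{8}$$

Also $a\preceq(1+C\ell)a_Q$ on $2Q$. So the bracket of $Z$ overwhelmingly satisfies $\langle Z\rangle\prec\Gamma$, for a deterministic matrix $\Gamma=(1+o(1))N^{-1}\mathrm{Id}\otimes a_Q$.

*Third step: Gaussian comparison.* We use a known completion argument (see [11]). Stop the martingale defining $Z$ if $\Gamma$ minus its bracket becomes singular, and call the terminal value $Z'$. Then $Z'=Z$ overwhelmingly. Given the path, let $Z''$ be centered Gaussian with covariance $\Gamma-\langle Z'\rangle$. Optional stopping of a bounded martingale gives

$$\mathbf E\exp\big(iy\cdot Z'+\tfrac12y^\top\langle Z'\rangle y\big)=1 .$$

Thus both $Z'+Z''$ and $Z'-Z''$ have law $\mathcal N(0,\Gamma)$. For convex $F$, we have $F(Z')\le\max_\pm F(Z'\pm Z'')$, so the upper tail of $F(Z')$ is at most twice the Gaussian one. If $F$ is also $C$-Lipschitz, Gaussian concentration yields, overwhelmingly,

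$$F(Z)\le\{\mathbf EF^2(\mathcal N(0,\Gamma))\}^{1/2}+\Lambda N^{-1/2}.\tag{9}$$

With $F(z)=|z|$, this gives $|(G^{-1}-\mathrm{Id})Z|^2=o(n/N)$. This term is negligible because $n_0$ is fixed.

Let $\mathcal Kz$ be the restriction of $K_h*\sum_iz_i\varphi_i$ to $Q$. The operator norm of $\mathcal K$ is at most $\|K\|_{L^1}$. On $Q$,

$$K_h*\bar S-S=(K_h*S-S+\mathcal KZ)+K_h*(\Pi S-S)+\mathcal KG^{-1}U+\mathcal K(G^{-1}-\mathrm{Id})Z .$$

The two middle terms are controlled by (7) and (8), and the last one has just been bounded. For the first, apply (9) to $F(z)=\|K_h*S-S+\mathcal Kz\|_Q$. Bessel's inequality gives $\sum_i(K_h*\varphi_i)^2(x)\le h^{-d}\|K\|_{L^2}^2$. Hence $\mathbf EF^2(\mathcal N(0,\Gamma))$ is at most $1+o(1)$ times the expression in braces in the statement. $\square$

5.2. *Proof of the upper bounds.* Polar coordinates give

$$\int|\lambda|^\beta(1-|\lambda|^\beta)_+\frac{d\lambda}{(2\pi)^d}=\kappa,\qquad\int(1-|\lambda|^\beta)_+^2\frac{d\lambda}{(2\pi)^d}=\frac{2\beta\kappa}d.\tag{10}$$

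We also note that

$$Rh^{2\beta}+\frac{2\beta\kappa J}{dTh^d}=\rho_T(J)\qquad\text{if }h^{2\beta+d}=\frac{\kappa J}{RT}.\tag{11}$$

For a weight $v$, put $v^{(t)}(x)=\sup_{|y-x|<t}v(y)$ and $v^*=v^{(2d\ell)}$.

LEMMA 3. *For each $\varepsilon>0$ there are a nonzero rational step function $K$ and $A<\infty$ such that $\|K\|_{L^2}^2\le(1+\varepsilon)2\beta\kappa/d$ and, for all $h>0$, all weights $v$ and all $g\in H^\beta_{\rm loc}$,*

$$\|K_h*g-g\|_v^2\le(1+\varepsilon)h^{2\beta}[g]^2_{v^{(Ah)}}.$$

*For fixed $g$, the left side is $o(h^{2\beta})$ as $h\to0$ if $v$ is the indicator of a ball, or if $v=v_0$ and $[g]_{v_0}<\infty$.*

Take this kernel. Let $v$ be constant on each cube of $\mathcal Q$ and supported on admissible cubes that satisfy (6). Suppose that $[S-S_0]_{v^*}\le C$, and that $v^*\le Cv_0$ in (E) or $v^*\le C\mathbb 1_D$ in (R).

Sum Proposition 1 over the cubes by Minkowski's inequality. By (4), its last terms contribute at most $Cn_0^{-\beta}h^\beta[S]_{v^*}$, and $[S]_{v^*}$ is bounded. For the bias, apply the first part of Lemma 3 to $S-S_0$ and the second part to $S_0$. If $n_0$ is large enough, we obtain overwhelmingly

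$$\|\tilde S_T-S\|_v^2\le(1+2\varepsilon)\Big\{h^{2\beta}[S-S_0]_{v^*}^2+\frac{2\beta\kappa}{dTh^d}\int\frac{v\operatorname{tr}a}{f_S}\Big\}+\varepsilon h^{2\beta}.\tag{12}$$

The loss of $\tilde S_T$ never exceeds $C\ell^{-2}$. Bounds that hold overwhelmingly therefore carry over to the risk.

*Setting* (E), $p\ge1$. Choose $s$ with $\gamma<s<(2\beta+1)/(2\beta+d)$, and put

$$\bar J=\int_{\{f_S\ge T^{-s}\}}f_S^{p-1}\operatorname{tr}a .$$

By Lemma 1, $c\le\bar J\le\Lambda$. Let $v=f_Q^p$ on the cubes contained in $\{f_S\ge T^{-s}\}$, and $v=0$ elsewhere. These cubes are admissible, and $v^*\le(1+o(1))f_S^p$.

Choose an integer $1/h$ with $h^{2\beta+d}\sim\kappa\bar J/(RT)$. Condition (6) holds because

$$Tf_Q\eta^{d-1}\ge cT^{(2\beta+1)/(2\beta+d)-s}.$$

By (11) and (12), the chosen cubes contribute at most $(1+C\varepsilon)\rho_T(\bar J)$ to the loss.

On the other cubes, $f_S\le2T^{-s}$ by Lemma 1. Every positive power of $f_S$ integrates polynomials, uniformly in $S$. So these cubes contribute at most

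$$2\int_{\{f_S\le2T^{-s}\}}(\ell^{-2}+|S|^2)f_S^p\le T^{-sp+o(1)}=o(T^{-\gamma}).$$

This proves the upper bound of Theorem 1. Choosing $s\le s'$ gives that of Theorem 2(a).

*Setting* (R). We may assume $w$ continuous. Indeed, $w$ lies between continuous nonnegative functions supported in $B_{r-1}$ whose functionals (5) are arbitrarily close, uniformly in $S$ by Lemma 1. The same reduction will apply to the lower bound.

Fix $\varepsilon_0>0$. Using a continuous partition of unity, write $w$ as a finite sum $\sum_iw_i$ such that $w/u$ oscillates by at most $\varepsilon_0$ on the support of each $w_i$. Let $q_i$ be $\varepsilon_0$ plus the maximum of $w/u$ on that support. Then $\sum_iw_i/q_i\le u$.

Put $H^{2\beta+d}=\kappa J(S)/(RT)$, and apply (12) with

$$v_i=\sum_Q\mathbb 1_Q\sup_Qw_i,\qquad h_i\sim Hq_i^{-1/(2\beta)} .$$

Since $v_i^*\to w_i$ uniformly and $u\ge c$ on $D$, inequality (4) gives

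$$\sum_ih_i^{2\beta}[S-S_0]^2_{v_i^*}\le(1+o(1))RH^{2\beta}.$$

The variance terms add up to at most

$$(1+o(1))\frac{2\beta\kappa}{dTH^d}\int\frac{\operatorname{tr}a}{f_S}\,w\,\Big(\frac wu+2\varepsilon_0\Big)^{d/(2\beta)}.$$

Choose $\varepsilon_0$ small, and then $\varepsilon$ small. By (11), for every $\varepsilon'>0$ the loss is overwhelmingly at most $(1+\varepsilon')\rho_T(J(S))$. This gives the upper bound of Theorem 3(a). Summing the exceptional probabilities over the integers $T\ge N-1$ gives Theorem 3(b).

5.3. *Proof of the lower bounds.* As in [12], we use Pinsker's Gaussian prior, localized by smooth cutoffs. Write $f_0=f_{S_0}$.

LEMMA 4. *Let $S$ belong to $\mathcal S(M)$ in* (E), *or be recurrent in* (R). *Suppose that $|S-S_0|\le T^{-b}\mathbb 1_D$ for a fixed $b>0$. Then $f_S/f_0\to1$ uniformly on the admissible cubes on which $f_0\ge1/T$.*

The functions $e_\lambda(x)=\ell^{-d/2}\{\cos(\lambda\cdot x)+\sin(\lambda\cdot x)\}$, $\lambda\in2\pi\ell^{-1}\mathbb Z^d$, are orthonormal on each $Q\in\mathcal Q$. Let $\chi=\chi_0(\cdot/\ell)$. Here $\chi_0$ is a fixed smooth $\mathbb Z^d$-periodic function with values in $[0,1]$ that vanishes near the boundary of $[0,1]^d$.

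LEMMA 5. *Let $\Theta=\sum_{Q,\lambda}\mathbb 1_Qe_\lambda\theta_{Q,\lambda}$ be a finite sum, with $\theta_{Q,\lambda}\in\mathbb R^d$, in which $\min\ell|\lambda|\to\infty$. Uniformly in the coefficients and in the weight $v$,*

$$[\chi\Theta]_v^2\le(1+o(1))\sum_{Q,\lambda}\Big(\sup_Qv\Big)|\lambda|^{2\beta}|\theta_{Q,\lambda}|^2 .$$

*First step: the prior.* Fix a small $\varepsilon>0$. In this subsection, $f_Q$ is the value of $f_0$ at the center of $Q$.

In (E), with any $p>0$, fix $s\in(0,\gamma)$. Select the cubes that meet $\{f_0\ge T^{-s}\}$ and put $w_Q=u_Q=f_Q^p$. In (R), select the cubes on which $w\ge\varepsilon$, and let $w_Q,u_Q$ be the values of $w,u$ at their centers. Summing over the selected cubes, define $\bar w=\sum_Qw_Q\mathbb 1_Q$ and

$$J_0=\sum_Q|Q|\frac{\operatorname{tr}a_Q}{f_Q}w_Q\Big(\frac{w_Q}{u_Q}\Big)^{d/(2\beta)},\qquad H^{2\beta+d}=\frac{\kappa J_0}{(1-\varepsilon)RT},\qquad h_Q=H\Big(\frac{u_Q}{w_Q}\Big)^{1/(2\beta)}.$$

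Then $c\le J_0\le T^{s+o(1)}$ in (E), and $J_0\asymp1$ in (R). In both settings, $h_Q\asymp H\le T^{-c}$.

Let $o_{Q,1},\dots,o_{Q,d}$ be orthonormal eigenvectors of $a_Q$, with eigenvalues $a_{Q,i}$. Consider the indices $j=(Q,\lambda,i)$ for which $y_j=h_Q|\lambda|$ lies in $[\varepsilon,1)$. Draw independently

$$\theta_j\sim\mathcal N\big(0,\varsigma_j(y_j^{-\beta}-1)\big),\qquad\varsigma_j=\frac{a_{Q,i}}{Tf_Q}.$$

Set $\Theta=\sum_j\theta_j\mathbb 1_Qe_\lambda o_{Q,i}$ and $S=S_0+\chi\Theta$, with $\chi_0$ chosen so that $\int_{[0,1]^d}(1-\chi_0)^2\le\varepsilon^{\beta+2}$. Each such $S$ is recurrent, being a bounded and compactly supported perturbation of $S_0$.

*Second step: the prior is concentrated on the class.* At each point of $Q$,

$$\mathbf E|\Theta(x)|^2\le C/(Tf_QH^d)\le T^{-c};$$

in (E), this uses $s<\gamma$. The gradient of $\chi\Theta$ is overwhelmingly bounded by a power of $T$. A union bound over a polynomial net therefore gives $\|\chi\Theta\|_\infty\le T^{-b}$ overwhelmingly, for some $b>0$.

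In (E), the perturbation is supported in $B_\Lambda$, so C1 then implies $S\in\mathcal S(M)$. In both settings, Lemma 4 applies on all selected cubes. By Lemma 5, the squared seminorm that defines the class is at most $(1+o(1))\sum_ju_Q|\lambda|^{2\beta}\theta_j^2$.

Within a cube, the mean of each summand is at most $C(H/\ell)^d\le T^{-c}$ times the mean of the sum. By Bernstein's inequality, the whole sum is overwhelmingly at most $1+o(1)$ times its mean. Riemann approximation and (10) bound this mean by

$$(1+o(1))\sum_Qu_Q\frac{\kappa|Q|\operatorname{tr}a_Q}{Tf_Qh_Q^{2\beta+d}}=(1-\varepsilon+o(1))R .$$

Let $\mathcal E$ be the event that $S$ belongs to the class and $\|S-S_0\|_\infty\le T^{-b}$. We have shown that $\mathcal E$ holds overwhelmingly under the prior.

We may assume that the initial law does not depend on $S$. Indeed, in the stationary case, on $\mathcal E$ the measure $\mu_S$ dominates $1-o(1)$ times the law $\mu_{S_0}$ conditioned on the selected cubes. Starting from the latter law thus costs at most a factor $1-o(1)$ in the lower bound.

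*Third step: the Bayes risk.* By Girsanov's formula, the log-likelihood is quadratic in $\theta$. The posterior is therefore Gaussian. Its precision matrix is the prior precision plus a matrix $\mathcal I\succeq0$ with

$$\mathcal I_{jj}=\int_0^{\tau_T}\big(\mathbb 1_Q\chi^2e_\lambda^2\;o_{Q,i}^\top a^{-1}o_{Q,i}\big)(X_t)\,dt .$$

Lemmas 1, 2 and 4 show that, with joint probability tending to one,

$$\mathcal I_{jj}\le(1+o(1))/\varsigma_j\qquad\text{for all }j.\tag{13}$$

Every positive definite matrix $A$ satisfies $(A^{-1})_{jj}\ge1/A_{jj}$. On the event (13), the posterior variance of $\theta_j$ is thus at least $(1-o(1))\varsigma_j(1-y_j^\beta)$. By Bessel's inequality, every estimator satisfies

$$\mathbf E\|S_T-S_0-\Theta\|_{\bar w}^2\ge(1-o(1))\mathcal B,\qquad\mathcal B=\sum_jw_Q\varsigma_j(1-y_j^\beta).$$

Riemann approximation and the sum of the two identities (10) give

$$\mathcal B=(1+O(\varepsilon)+o(1))\frac{(2\beta+d)\kappa J_0}{dTH^d}=(1+O(\varepsilon)+o(1))\rho_T(J_0).$$

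Since $e_\lambda^2\le2\ell^{-d}$ and $y_j\ge\varepsilon$, the choice of $\chi_0$ gives $\mathbf E\|(1-\chi)\Theta\|_{\bar w}^2\le2\varepsilon^2\mathcal B$. By the triangle inequality,

$$\mathbf E\|S_T-S\|_{\bar w}^2\ge(1-C\varepsilon-o(1))\rho_T(J_0),$$

with $C$ independent of $\varepsilon$.

Projecting $S_T(x)$ onto the closed unit ball centered at $S_0(x)$ does not increase the loss on $\mathcal E$. After this projection, the second moment of the loss is polynomial in $T$, so the contribution of $\mathcal E^c$ is negligible. On $\mathcal E$ we also have $w\ge(1-o(1))\bar w$. Therefore, for every estimator,

$$\mathbf E\big[\mathbb 1_{\mathcal E}R_T(S_T,S)\big]\ge(1-C\varepsilon-o(1))\rho_T(J_0).\tag{14}$$

*Fourth step: conclusions.* If $p>1$, Lemmas 1 and 4 give $J(S)=(1+o(1))J_0$ on $\mathcal E$. In (R), they give $J(S)\le(1+o(1))J_0+C\varepsilon$. Letting $\varepsilon\to0$ in (14) completes the proofs of Theorem 1 and Theorem 3(a).

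If $p=1$, then $J_0\ge(1-o(1))J_{T,s}(S_0)$, which completes Theorem 2(a). If $p<1$, the continuous function $f_0$ takes the value $T^{-s}$ on some selected cube. Hence $J_0\ge c\,\ell^dT^{s(1-p)}$, which proves Theorem 2(c). $\square$

5.4. *Proof of Theorems* 2(b) *and* 3(c). Let $\mathcal L$ be the generator of (1). In Theorem 2(b), the function $V=\exp((1-\varepsilon)|x|^2)$ satisfies

$$\mathcal LV\le\{-2\varepsilon(1-\varepsilon)|x|^2+2\delta|x|+d\}V\le C-V .$$

Thus $\mu_S(V)\le C$. As in the proof of Lemma 1, it follows that $f_S\le C\exp(-(1-2\varepsilon)|x|^2)$. Since $\varepsilon$ is arbitrary, for every $s>0$ we have

$$J_{T,s}(S)\le(1+o(1))\,d\,\omega_d(s\log T)^{d/2}$$

uniformly in $S$. Equality holds at $S_0$, because $f_0=\pi^{-d/2}e^{-|x|^2}$. Now let $s$ and $s'$ tend to $\gamma$ in part (a).

For Theorem 3(c), we keep the normalization $\mu_S(B_1)=1$ and put $\pi_S=1/\mu_S(\mathbb R^d)$. The norming to be obtained is then $\rho_{T\pi_S}(J(S))$.

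LEMMA 6. *Uniformly over the class of Theorem* 3(c), *we have $\pi_S\ge c$, $L_T/(T\pi_S)\to1$ in probability, and*

$$\mathbf P_S(L_T<N)\le CN/T+O(N^{-q})\qquad\text{for every }q.$$

*Under the hypothesis of Lemma* 4, *also $\pi_S\to\pi_{S_0}$.*

Fix $0<b<1-\gamma$. The loss of $\check S_T$ is at most $T^{o(1)}$, so the event $\{L_T<T^b\}$ contributes $T^{b-1+o(1)}=o(T^{-\gamma})$ to the risk. On its complement, Theorem 3(b) bounds the loss overwhelmingly by $(1+\varepsilon)\rho_{L_T}(J(S))$.

By Lemma 6 and $\gamma<1$, the variables $(T\pi_S/L_T)^\gamma\mathbb 1_{\{L_T\ge T^b\}}$ are uniformly integrable. They tend to one in probability, and the upper bound follows.

For the lower bound, use the prior of Section 5.3 with $T_*=(1+\varepsilon)T\pi_{S_0}$ in place of $T$. The observation time entered that argument only through (13). By Lemma 6, $T\le\tau_{T_*}$ with probability tending to one, so (13) holds for observations on $[0,T]$. We obtain (14) with $\rho_{T_*}(J_0)$, and let $\varepsilon\to0$. $\square$

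5.5. *Proofs of technical lemmas.*

PROOF OF LEMMA 1. When $a$ is Lipschitz and uniformly elliptic and $S$ is locally bounded, an invariant measure has a density in $W^{1,q}_{\rm loc}$ for every finite $q$ [2]. Thus $f_S$ is a weak solution of

$$\operatorname{div}\{\tfrac12a\nabla f+(\tfrac12\operatorname{div}a-S)f\}=0 .$$

Let $A=1+\sup_{|y-x|\le1}|S(y)|$. After the ball of radius $1/A$ about $x$ is rescaled to unit size, the coefficients are uniformly bounded. The Harnack inequality and the interior Hölder estimate ([13], Theorems 8.20 and 8.24; elementary if $d=1$) give, for $|x-y|\le1/(8A)$,

$$C^{-1}\le f_S(y)/f_S(x)\le C,\qquad|f_S(y)/f_S(x)-1|\le C(A|x-y|)^c.\tag{15}$$

Since $\ell\Lambda\to0$, the last assertion of the lemma follows. Chaining (15) gives the bounds in (R).

In (E), let $V$ be smooth and positive, with $V=\exp(\vartheta|x|^{1/M})$ for $|x|\ge1$. For $|x|\ge M$,

$$\mathcal LV\le\frac\vartheta M|x|^{2/M-2}\Big(-\frac1M+C\vartheta+C|x|^{-1/M}\Big)V .$$

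Fix $\vartheta$ small and then $r\ge2$ large. Uniformly in $S$,

$$\mathcal LV\le-cV^{1/2}\quad\text{and}\quad\mathcal L|x|^2\le-1\quad\text{outside }B_r,\qquad\mathcal LV\le C\quad\text{on }B_r.\tag{16}$$

Itô's formula then gives nonexplosion, positive recurrence and $\mu_S(V^{1/2})\le C$. By (15), $f_S(x)\le CA^d\mu_S(x+B_1)$, and $A$ is polynomial in $|x|$. This yields the upper bound on $f_S$. Uniform tightness and chaining of (15) yield the lower bound on $B_1$.

Finally, $|\xi|\le\Lambda$ overwhelmingly by C3. Given $\xi$, the probability of reaching $\{|x|=z\}$ before time $T$ is at most $(V(\xi)+CT)\exp(-\vartheta z^{1/M})$. Take for $z$ a larger power of $\log T$. $\square$

PROOF OF LEMMA 2. In (E), take $r$ from (16). Let $\zeta_0$ be the first entrance time into $\bar B_r$. Let $\zeta_{i+1}$ be the first entrance time into $\bar B_r$ after the first exit from $B_{2r}$ that follows $\zeta_i$. Put $Y_i(g)=\int_{\zeta_i}^{\zeta_{i+1}}g(X_t)\,dt$.

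*First step: the embedded chain.* We use the Krylov–Safonov Harnack inequality ([15]; [13], Corollary 9.25) in the following form. The exit distributions from a ball, started at any two points of a smaller concentric ball, are comparable. The constant depends only on $\sigma$, the radii and a bound for the drift in the ball.

Consequently, the transition kernel $\Psi$ of $(X_{\zeta_i})$ satisfies $\Psi(y,\cdot)\le C\Psi(y',\cdot)$ for $y,y'\in\bar B_r$. By Doeblin's theorem, the chain converges geometrically in total variation to a stationary law $\nu$. Since $\Psi(y,\cdot)\le C\nu$, one further step gives

$$|\Psi^n(y,\cdot)-\nu|\le Ce^{-cn}\nu,\qquad n\ge1.\tag{17}$$

Khas'minskii's formula [14] states that the measure $\mathfrak m_S(g)=\mathbf E_{S,\nu}Y_0(g)$ is invariant for $X$. Hence $\mu_S=\mathfrak m_S/\mathfrak m_S(D_0)$.

*Second step: one cycle.* The exit time from $B_{2r}$ has uniformly bounded mean, as one sees by applying $\mathcal L$ to $e^{Cx_1}$ with $C$ large. By the Markov property, it has uniform exponential tails. In (R), this time bounds $Y_0(\mathbb 1_D)$.

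In (E), start in $B_\Lambda$. By (16), $V(X)$ is a supermartingale until $\bar B_r$ is reached. So, overwhelmingly, the path stays until then in $B_{\Lambda'}$, where $\Lambda'$ is a larger power of $\log T$. Again by (16), the mean exit time from $B_{\Lambda'}\setminus\bar B_r$ is at most $\Lambda'^2$ from every point. By the Markov property, this exit time is overwhelmingly at most $\Lambda'^2(\log T)^2$.

In both settings, then, $Y_0(\mathbb 1_D)\le\Lambda$ overwhelmingly. This holds for every $T$, so all moments of $Y_0(\mathbb 1_D)$ are uniformly bounded. Itô's formula for $|x|^2$ shows that the passage from $\bar B_r$ to $\partial B_{2r}$ has mean duration at least $c$. Using also Lemma 1 in (R), we get $c\le\mathfrak m_S(D_0)\le C$.

Next, let $F''$ be the indicator of the projection of $I$ onto the first axis, with $0\le F'\le\eta$. The Itô–Tanaka formula gives

$$\frac12\int_s^tF''(X^1_u)\,a_{11}(X_u)\,du=F(X_t^1)-F(X_s^1)-\int_s^tF'(X_u^1)\,dX_u^1 .$$

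In (E), apply it on a cycle or on $[0,\zeta_0]$. In (R), where $\zeta_0=0$, apply it on the part of a cycle that precedes the exit from $B_{2r}$. Overwhelmingly, the duration, $|X|$ and $|S(X)|$ are at most $\Lambda$, and the martingale term has bracket at most $\eta^2\Lambda$. Hence $Y_i(g)$ and $\int_0^{\zeta_0}g(X_t)\,dt$ are overwhelmingly at most a level $B=\eta\Lambda$.

*Third step: many cycles.* Put $Y_i'=\min\{Y_i(g),B\}$ and $\mathfrak m'=\mathbf E_{S,\nu}Y_0'$. By the Cauchy–Schwarz inequality, $\mathfrak m'=\mathfrak m_S(g)+O(T^{-q})$ for every $q$.

Let $n=\lceil\log T\rceil$. By (17), the mean $m_i$ of $Y_i'$ given $\mathcal F_{\zeta_{i-n+1}}$ equals $(1+O(T^{-c}))\mathfrak m'$ for $i\ge n$. For $|z|\le1$,

$$\mathbf E\big[e^{zY_i'/B}\,\big|\,\mathcal F_{\zeta_{i-n+1}}\big]\le\exp\{(z+z^2)m_i/B\}.$$

The variable $Y'_{i-n}$ is $\mathcal F_{\zeta_{i-n+1}}$-measurable. We may therefore iterate this bound along each residue class modulo $n$, with $z=\pm1/\log T$, and apply Markov's inequality. The first $n$ terms contribute at most $nB$. Overwhelmingly, for all $N\le T^2$,

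$$\Big|\int_0^{\zeta_N}g(X_t)\,dt-N\mathfrak m_S(g)\Big|\le\frac{CN\mathfrak m_S(g)}{\log T}+\eta\Lambda.\tag{18}$$

The same proof gives (18) for $g=\mathbb 1_{D_0}$, with $\eta=1$. As $t\ge\sqrt T$, it follows that overwhelmingly

$$\zeta_{N_-}\le\tau_t\le\zeta_{N_+}\tag{19}$$

for deterministic integers $N_\pm=(1+O(1/\log T))\,t/\mathfrak m_S(D_0)$. Now apply (18) with $N=N_\pm$ and use $g\ge0$. $\square$

PROOF OF LEMMA 3. *First step: the kernel.* Choose an even $\phi\in C_c^\infty$, equal to one near the origin, with

$$(1-|\lambda|^\beta)_+\le\phi\le1,\qquad(2\pi)^{-d}\int\phi^2<(1+\varepsilon)2\beta\kappa/d .$$

This is possible by (10). Its inverse Fourier transform $K^\circ$ has integral one, and all its other moments vanish.

Approximate $K^\circ$ by a rational step function, both in $L^2$ and in $L^1((1+|x|)^{k+1}dx)$. The errors in the moments of order at most $k$ are small and rational. Remove them using fixed rational step functions biorthogonal to the monomials. If the approximation is close enough, the resulting $K$ satisfies the required $L^2$ bound, reproduces polynomials of degree at most $k$, and obeys $|\hat K-\phi|\le\varepsilon\min\{1,|\lambda|^{k+1}\}$. In particular,

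$$|1-\hat K(\lambda)|\le(1+\varepsilon)|\lambda|^\beta,\qquad1-\hat K(\lambda)=o(|\lambda|^\beta)\ \text{ as }\lambda\to0.\tag{20}$$

For a fixed $g$, a smooth cutoff, Plancherel's identity and dominated convergence now give $\|K_h*g-g\|=o(h^\beta)$ on every compact set near which $g$ belongs to $H^\beta$.

*Second step: one cube.* Let $U\subset U'$ be concentric open cubes of sides $1$ and $1+\varepsilon$. We claim that, for small $t$ and all $g\in H^\beta(U')$,

$$\|K_t*g-g\|_U\le(1+2\varepsilon)t^\beta[g]_{U'}.\tag{21}$$

Otherwise there are $t_n\to0$ and $g_n$ with $[g_n]_{U'}=1$ that violate (21). After subtracting polynomials annihilated by the seminorm, we may assume that $(g_n)$ is bounded in $H^\beta(U')$ and converges weakly. Subtract the weak limit as well. By the first step, this changes the left side of (21) by $o(t_n^\beta)$. Since the seminorm is Hilbertian, we still have $\limsup[g_n]_{U'}\le1$. By Rellich's theorem, now $g_n\to0$ in $H^{\lceil\beta\rceil-1}(U')$.

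Take $\psi\in C_c^\infty(U')$ with $0\le\psi\le1$ and $\psi=1$ near $\bar U$. Then

$$[\psi g_n]_{\mathbb R^d}\le[g_n]_{U'}+o(1).$$

For $\alpha=0$, this follows from Leibniz's rule. For $\alpha>0$, put $F_n=D^kg_n$. The difference $D^k(\psi g_n)-\psi F_n$ tends to zero in $H^1$. For $x,y\in U'$, write

$$(\psi F_n)(x)-(\psi F_n)(y)=\psi(x)\{F_n(x)-F_n(y)\}+\{\psi(x)-\psi(y)\}F_n(y).$$

The last term, and the pairs with one point outside $U'$, contribute $O(\|F_n\|_{U'})=o(1)$ to the seminorm.

By (20) and Plancherel's identity, $\|K_{t_n}*g_n-g_n\|_U\le(1+\varepsilon)t_n^\beta[\psi g_n]_{\mathbb R^d}$ for large $n$. This contradiction proves (21).

*Third step: weights.* Fix such a $t$. By scaling, (21) holds with $h$ in place of $t$ for the cubes $U_z\subset U_z'$ of center $z$ and sides $h/t$ and $(1+\varepsilon)h/t$. Square it, multiply by $|U_z|^{-1}\sup_{U_z}v$ and integrate in $z$. By (4), for a suitable $A$,

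$$\|K_h*g-g\|_v^2\le(1+2\varepsilon)^2(1+\varepsilon)^dh^{2\beta}[g]^2_{v^{(Ah)}}.$$

Renaming $\varepsilon$ gives the stated inequality.

For the assertion about $v_0$, use the first step on $B_z$ and the inequality just proved on its complement. For small $h$, the complement contributes at most $Ch^{2\beta}[g]^2_{v_0\mathbb 1_{\{|x|>z-1\}}}$. The last factor tends to zero as $z\to\infty$. $\square$

PROOF OF LEMMA 4. Start at the origin and let $n=\lceil\log T\rceil$. By (17), $\mathfrak m_S(g)=(1+o(1))\mathbf E_SY_n(g)$ uniformly in $g\ge0$, and likewise for $S_0$.

Under either law, the time spent in $D$ before $\zeta_{n+1}$ is overwhelmingly at most $\Lambda$. The martingale in Girsanov's formula then has bracket at most $T^{-2b}\Lambda$. Thus the likelihood ratio on $\mathcal F_{\zeta_{n+1}}$ is overwhelmingly $1+o(1)$ under both laws. Since $Y_n(\mathbb 1_D)$ has bounded second moment, for every $q$ we obtain

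$$\mathfrak m_S(g)=(1+o(1))\mathfrak m_{S_0}(g)+O(T^{-q}),\qquad0\le g\le\mathbb 1_D .$$

Take $g=\mathbb 1_{D_0}$ and $g=\mathbb 1_Q$, and apply Lemma 1. $\square$

PROOF OF LEMMA 5. Consider one cube, rescaled to $\ell=1$, and put $\chi_Q=\chi\mathbb 1_Q$. Write $\Theta=\sum_\lambda c_\lambda e^{i\lambda\cdot x}$ on $Q$. Then $|c_\lambda|^2+|c_{-\lambda}|^2=|\theta_{Q,\lambda}|^2+|\theta_{Q,-\lambda}|^2$. The Fourier transform of $\chi_Q\Theta$ is $\sum_\lambda c_\lambda\hat\chi_Q(z-\lambda)$. For $|\lambda|\ge1$,

$$\big||z|^\beta-|\lambda|^\beta\big|\le C|\lambda|^{\beta-1}(1+|z-\lambda|)^{\beta+1}.$$

Since $\hat\chi_Q$ decreases rapidly, Schur's test gives

$$[\chi_Q\Theta]_{\mathbb R^d}\le\Big\|\chi_Q\sum_\lambda|\lambda|^\beta c_\lambda e^{i\lambda\cdot x}\Big\|_{L^2}+C\Big(\sum_\lambda|\lambda|^{2\beta-2}|c_\lambda|^2\Big)^{1/2}\le(1+o(1))\Big(\sum_\lambda|\lambda|^{2\beta}|c_\lambda|^2\Big)^{1/2}.$$

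Return to the original scale. This proves the lemma if $\alpha=0$. If $\alpha>0$, it bounds the contribution of the pairs $(x,y)$ lying in a common cube.

For the other pairs, put $F=D^k(\chi\Theta)$ and use

$$\min\{v(x),v(y)\}\,|F(x)-F(y)|^2\le2v(x)|F(x)|^2+2v(y)|F(y)|^2 .$$

The right side vanishes unless $|x-y|\ge c\ell$. These pairs therefore contribute at most

$$C\ell^{-2\alpha}\|F\|_v^2\le C\sum_{Q,\lambda}\Big(\sup_Qv\Big)(\ell|\lambda|)^{-2\alpha}|\lambda|^{2\beta}|\theta_{Q,\lambda}|^2,$$

which is negligible. $\square$

PROOF OF LEMMA 6. We first show that the cycle lengths are uniformly integrable. For $z\notin\bar B_r$, put $\phi_n(z)=\mathbf E_z(\zeta_0-n)_+$. This function does not depend on $S$, and it tends to zero pointwise by positive recurrence.

Let $z_0\in\partial B_{2r}$, and let $e$ be the exit time from $z_0+B_1$. For $|z-z_0|\le1/2$, the strong Markov property and the Harnack inequality give

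$$\phi_{2n}(z)\le\mathbf E_z(e-n)_++C\,\mathbf E_{z_0}\phi_n(X_e)\le\mathbf E_z(e-n)_++C\phi_n(z_0).$$

A finite covering shows that $\phi_n\to0$ uniformly on $\partial B_{2r}$. The exit time from $B_{2r}$ has uniform exponential tails. Hence the variables $Y_i(1)$ are uniformly integrable, over all $S$, $i$ and starting points.

It follows that $\mathfrak m_S(\mathbb R^d)\le C$ and $\pi_S=\mathfrak m_S(B_1)/\mathfrak m_S(\mathbb R^d)\ge c$. Truncation at a fixed level, (17) and Chebyshev's inequality show that $\zeta_n/n-\mathfrak m_S(\mathbb R^d)\to0$ in probability, uniformly in $S$. By (19), $\pi_S\tau_N/N\to1$ in probability, and therefore $L_T/(T\pi_S)\to1$. Also by (19) and Markov's inequality,

$$\mathbf P_S(L_T<N)\le\mathbf P_S(\zeta_{\lceil CN\rceil}>T)+O(N^{-q})\le CN/T+O(N^{-q}).$$

Finally, the proof of Lemma 4 shows that the laws of $Y_{\lceil\log T\rceil}(1)$ under $S$ and $S_0$ are at total variation distance $o(1)$. Uniform integrability gives $\mathfrak m_S(\mathbb R^d)\to\mathfrak m_{S_0}(\mathbb R^d)$. As $\mathfrak m_S(B_1)\to\mathfrak m_{S_0}(B_1)$ by the same proof, $\pi_S\to\pi_{S_0}$. $\square$
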